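\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\val}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Compactifications of mutation algebras by degree]
{Fano compactifications of mutation algebras via the degree filtration}
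\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of a theorem of Enwright, Francone,
Moraga, and Spink: a klt affine variety is the spectrum of a mutation
semigroup algebra exactly when it is the complement of an ample divisor in
the boundary of a projective cluster type pair. Our compactification is
explicit. It is the Proj of the Rees algebra of the filtration by degree of
Laurent polynomials. We identify this algebra with a Veronese subring of one
klt log canonical ring, and no minimal model program is run. The same
compactification is log Fano, and it is klt Fano if the volume form has no
poles on the affine variety.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of cluster algebras began with the work of Fomin and
Zelevinsky~\cite{FZ02}. An upper cluster algebra of maximal rank is the
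intersection of a Laurent polynomial ring with finitely many of its
mutations~\cite{BFZ05}. Lam and Pylyavskyy~\cite{LP16} and
Corti~\cite{Cor23} studied mutations given by polynomials other than
binomials. Enwright, Francone, Moraga, and Spink~\cite{EFMS25} also allowed
the Laurent polynomial rings to be replaced with coordinate rings of affine
toric varieties. They called the resulting intersections \emph{mutation
semigroup algebras} (see Definition~\ref{def:MSA}). The aim of this article
is to give a simpler proof of their main theorem. In
Subsection~\ref{subsec:FC}, we state the results. In
Subsection~\ref{subsec:earlier}, we compare the proof with earlier work.

\subsection{Fano compactifications}\label{subsec:FC}
A normal variety is of \emph{cluster type} if it contains an algebraic torus,
up to a subset of codimension two of the torus, whose invariant volume form
$\Omega$ extends without zeros. Together with the divisor of poles of
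$\Omega$, it forms a \emph{cluster type pair} (see Definition~\ref{def:ct}).
The theorem that we reprove is~\cite[Theorem 1.1]{EFMS25}; see
also the survey~\cite{Mor26}.

\begin{theorem}[Enwright--Francone--Moraga--Spink]\label{introthm:main}
For a finitely generated commutative $\kk$-algebra $R$ with klt spectrum, the
two conditions below are equivalent:
\begin{enumerate}
\item $R$ is a mutation semigroup algebra;
\item $R\simeq H^0(X\setminus A,\oo_X)$ for some cluster type pair $(X,B)$,
with $X$ normal and projective, and some ample divisor $A$ with
$0\leq A\leq B$.
\end{enumerate}
\end{theorem}

The main task is to construct $X$, and we do so by a formula. Regular
functions on an affine cluster type variety $U=\Spec R$ are Laurent
polynomials in the coordinates $x_1,\dots,x_n$ of the torus. For $d\geq 0$,
set
\[
R_{\leq d}:=\{g\in R \mid (x_1\cdots x_n)^d g
\text{ is a polynomial of degree at most } (n+1)d\}.
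\]
Thus $g\in R$ lies in $R_{\leq d}$ if its poles along the coordinate
hyperplanes of $\pp^n$ have order at most $d$.

\begin{theorem}\label{introthm:rees}
Let $U=\Spec R$ be a klt affine variety of cluster type. Then the Rees
algebra
\[
S:=\bigoplus_{d\geq 0}R_{\leq d}\,t^d\subset R[t]
\]
is finitely generated, and $X:=\Proj S$ is a normal projective
compactification of $U$. The complement $A:=X\setminus U$, with its reduced
structure, is an ample divisor. Each component of $A$ is the birational
transform of a coordinate hyperplane of $\pp^n$.
\end{theorem}

The idea of the proof is as follows. The klt hypothesis gives a Laurent
polynomial $f$, regular on $U$ away from the poles of $\Omega$, whose Newton
polytope has the origin in its interior. On every birational model, $f$ has a
pole wherever $\Omega$ does. Hence, on a log resolution, the divisor
$\delta\ddiv(f)-\ddiv(\Omega)$ has coefficients less than one for small
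$\delta>0$. A small perturbation of its positive part is a klt boundary, and
$S$ is a Veronese subring of the corresponding log canonical ring. The same
function $f$ shows that $X$ is log Fano.

\begin{corollary}\label{introcor:Fano}
Let $R$ be a mutation semigroup algebra such that $U=\Spec R$ is klt. Then
$U$ is of cluster type, and the variety $X$ of Theorem~\ref{introthm:rees}
has the following properties:
\begin{enumerate}
\item $X$ is log Fano;
\item $X$ is a klt Fano variety, provided that $\Omega$ has no poles on $U$;
\item if $U$ is $\qq$-factorial, a small $\qq$-factorialization of $X$ is a
$\qq$-factorial log Fano compactification of $U$.
\end{enumerate}
\end{corollary}

The existence of such compactifications is due
to~\cite[Corollary 1.2]{EFMS25}. That corollary also asserts that the Fano
compactification in (2) may be taken $\qq$-factorial if $U$ is. This clause
is not part of Theorem~\ref{introthm:main}, and we do not prove it.
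Subsection~\ref{subsec:nonQ} shows that it cannot always be achieved by
adding only poles of $\Omega$.

\subsection{Earlier work}\label{subsec:earlier}
The only earlier proof of Theorem~\ref{introthm:main} that we know is the
one in~\cite[Section 6]{EFMS25}. It starts from an arbitrary projective
closure of $U$, which is modified by flattening, by a log resolution, and by
three rounds of the minimal model program. An intermediate model is shown to
be of Fano type, hence a Mori dream space by~\cite{BCHM10}, and $X$ is
obtained as an ample model. For the converse, the toric charts are built from
a dlt modification and a toric ample model.

Beyond textbook facts, our proof of Theorem~\ref{introthm:main} uses one log
resolution and one application of the finite generation theorem for log
smooth klt pairs (Theorem~\ref{thm:fg}). The latter is a deep general result
of~\cite{BCHM10}, which Cascini and Lazi\'c~\cite{CL12} reproved without the
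minimal model program. The converse needs neither tool, as we define the
toric charts to be intersections of valuation rings. No result
of~\cite{EFMS25} is used.

Several ingredients come from the literature. The plan of passing through
the cluster type condition on $U$ is that of~\cite[Theorem 6.1]{EFMS25}. The
classification of valuations in Lemma~\ref{lem:valuations}, and its use to
cover a variety by mutated tori, are due to
Corti~\cite[Section 2.1]{Cor23}, following Gross, Hacking, and
Keel~\cite{GHK15}; we include a direct local proof. Compactifications defined
by filtrations were studied by Mondal~\cite{Mon14}, and Step~4 in the proof
of Theorem~\ref{introthm:rees} is a special case of his results. They appear
for cluster varieties in~\cite{GHKK18,CMN22}, where the filtration comes from
theta functions, and for character varieties in~\cite{AB26}. Writing a small
multiple of a divisor as an adjoint divisor is the standard device by
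which~\cite{BCHM10} treats Cox rings of log Fano varieties. Finally, a
condition on the Newton polytope of one regular function is used by
Fei~\cite[Lemma C.12]{Fei26} to prove finite generation of certain
multisection rings in the setting of Laurent phenomenon algebras.

\medskip

Section~\ref{sec:prel} contains the definitions, and Section~\ref{sec:ex}
gives two examples, which the proofs do not use. In Section~\ref{sec:lemmas},
we state the finite generation theorem and prove two lemmas on valuations. In
Section~\ref{sec:geom}, we prove the results stated above.

\section{Preliminaries}\label{sec:prel}

In this section, we fix notation and recall the definitions
of~\cite[Section 2]{EFMS25}. The ground field $\kk$ is algebraically closed
and has characteristic zero. We leave aside the trivial case $R=\kk$. A
$\qq$-divisor $A$ is \emph{ample} if a positive multiple is an ample Cartier
divisor, and $X\setminus A$ is the complement of its support.

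\subsection{Cluster type varieties}
Let $M=\zz^n$, with dual lattice $N$. Let $T=\Spec\kk[M]$ be the torus with
function field $F=\kk(x_1,\dots,x_n)$ and volume form
\[
\Omega=d\log x_1\wedge\dots\wedge d\log x_n.
\]
A \emph{model} is a normal variety $X$ with function field $F$. We identify a
prime divisor $E\subset X$ with the \emph{divisorial valuation} $\ord_E$, and
write $\val(X)$ for the set of prime divisors of $X$. The valuation ring
$\oo_v$ of a divisorial valuation is a maximal proper subring of $F$. So, an
inclusion $\oo_v\subseteq\oo_{v'}$ forces $v=v'$.

The order of vanishing $v(\Omega)$ depends only on $v$. We call $v$ a
\emph{pole} if $v(\Omega)<0$. On every model, we use the canonical divisor
$K_X:=\ddiv_X(\Omega)$.

A primitive vector $w\in N$ defines a \emph{toric valuation}
\[
v_w\Big(\sum c_mx^m\Big)=\min\{\langle w,m\rangle\mid c_m\neq 0\},
\]
which satisfies $v_w(\Omega)=-1$. The prime divisors of a toric variety are
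those of $T$ and the invariant divisors $v_w$, where $w$ runs over the ray
generators of the fan.

\begin{definition}\label{def:ct}
A normal quasi-projective variety $X$ is of \emph{cluster type} if there is a
birational map $T\dashrightarrow X$ which is an open embedding outside a
closed subset of $T$ of codimension at least two, and for which $\Omega$ has
no zeros on $X$. Equivalently, $X$ is a model with
\[
\val(T)\subseteq\val(X)\qquad\text{and}\qquad
v(\Omega)\leq 0\ \text{ for all } v\in\val(X).
\]
In this case, $(X,B)$ with $B:=-\ddiv_X(\Omega)$ is a \emph{cluster type
pair}.
\end{definition}

The inclusion $\val(T)\subseteq\val(X)$ implies $\oo(X)\subseteq\kk[M]$.

\subsection{Mutation semigroup algebras}\label{subsec:MSA}
A \emph{mutation datum} $(u,h)$ consists of a primitive vector $u\in N$ and a
power $h=g^k$, with $k\geq 1$, of an irreducible element $g$ of
$\Lambda:=\kk[u^\perp\cap M]$. It defines the automorphism
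\[
\mu_{u,h}\colon F\to F,\qquad x^m\mapsto x^mh^{-\langle u,m\rangle}.
\]
Choose a monomial $y=x^m$ with $\langle u,m\rangle=1$. Then
$T=\Spec\Lambda[y^{\pm1}]$, and the \emph{mutated torus} is the model
\[
T':=\Spec\mu_{u,h}(\kk[M])=\Spec\Lambda[(y/h)^{\pm1}].
\]
The tori $T$ and $T'$ agree where $g\neq0$. They have the same volume form,
because $d\log h$ is an $F$-linear combination of the forms $d\log x^m$ with
$m\in u^\perp\cap M$.

The next definition combines~\cite[Definitions 2.3--2.7]{EFMS25}.

\begin{definition}\label{def:MSA}
A finitely generated $\kk$-domain $R$ is a \emph{mutation semigroup algebra}
if there are strongly convex rational polyhedral cones
$\sigma_0,\dots,\sigma_r\subset N_\rr$ and $\kk$-isomorphisms
$\iota_0,\dots,\iota_r\colon F\to\Frac(R)$ such that the rings
$R_i:=\iota_i(\kk[\sigma_i^\vee\cap M])$ have the following properties:
\begin{enumerate}
\item[(M1)] $R=R_0\cap\dots\cap R_r$;
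\item[(M2)] for $i\geq1$, we have $\iota_0^{-1}\iota_i=\mu_{u_i,h_i}$ for a
mutation datum with $u_i\notin\sigma_i$;
\item[(M3)] the birational maps $\Spec R_0\dashrightarrow\Spec R_i$ match the
invariant prime divisors bijectively;
\item[(M4)] height one primes of each $R_i$ contract to height one primes of
$R$.
\end{enumerate}
We identify $\Frac(R)$ with $F$ through $\iota_0$, and so regard $\Omega$ as
a rational form on $\Spec R$.
\end{definition}

\subsection{Singularities and Fano varieties}
Let $\Gamma$ be a $\qq$-divisor on a normal variety $X$ with $K_X+\Gamma$
being $\qq$-Cartier. For a proper birational morphism $\pi\colon X'\to X$
from a normal variety, write $K_{X'}+\Gamma'=\pi^*(K_X+\Gamma)$. The
\emph{log discrepancy} of a prime divisor $v$ of $X'$ is
$a_v(X,\Gamma):=1-\operatorname{coeff}_v\Gamma'$. The pair $(X,\Gamma)$ is
\emph{klt} if $\Gamma\geq0$ and all log discrepancies are positive, and $X$
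is klt if $(X,0)$ is. A normal projective variety $X$ is \emph{Fano} if
$-K_X$ is ample. It is \emph{log Fano} if $-(K_X+\Gamma)$ is ample for some
klt pair $(X,\Gamma)$.

For a model $X$, a function $f\in F^\times$, a number $\delta\in\qq$, and a
divisorial valuation $v$ with a center on $X$, the definition gives
\begin{equation}\label{eq:discrepancy}
a_v\big(X,\ \delta\ddiv_X(f)-K_X\big)=1+v(\Omega)-\delta v(f).
\end{equation}

\section{Explicit examples}\label{sec:ex}

In this section, we compute the compactification for cluster algebras of rank
two. Then we give the example on $\qq$-factoriality announced in the
introduction.

\subsection{Cluster algebras of rank two}
For $a,b\geq1$, consider as in~\cite[Section 3.1.5]{EFMS25} the smooth surface
\[
U=\{x_1x_3=1+x_2^a,\ \ x_2x_4=1+x_1^b\}\subset\mathbb{A}^4.
\]
The complement of $T=\{x_1x_2\neq0\}$ consists of $a+b$ affine lines. Their
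valuations are the multiplicities at the points $(0,\zeta)$ with
$\zeta^a=-1$ and $(\xi,0)$ with $\xi^b=-1$ of $\mathbb{A}^2\subset\pp^2$.
Hence, $R_{\leq d}$ is the space of forms of degree $3d$ with multiplicity at
least $d$ at these points. The Fano surface $X$ is the anticanonical model of
the blow-up of $\pp^2$ at these points. For $a=b=2$, it is the del Pezzo
surface of degree five.

\subsection{A threefold with a non-$\qq$-factorial boundary point}
\label{subsec:nonQ}
Let $U$ be the spectrum of
\[
R=\kk[x^{\pm1},s^{\pm1},y,z]/\big(yz-(1+x)(1+x+s)\big).
\]
This threefold is smooth, and it contains the torus $T=\{y\neq0\}$ with
coordinates $x,s,y$. By adjunction, $\Omega$ has neither zeros nor poles on
$U$. Let $X$ be any Fano compactification of $U$ such that all prime divisors
in $X\setminus U$ are poles. We show that $X$ is not $\qq$-factorial.

Embed $X$ by $V=H^0(X,-dK_X)$ for a sufficiently divisible $d>0$. Poles are
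toric by Lemma~\ref{lem:valuations}, so $V$ consists of the elements of $R$
whose exponents all lie in a certain polyhedron. Grade $R$ by $\deg y=1$,
$\deg z=-1$, and $\deg x=\deg s=0$. Then $V$ has a basis consisting of
monomials $x^as^b$ and of homogeneous elements of nonzero degree. In
particular, the $\mathbb{G}_m$-action extends to $X$. The elements of nonzero
degree vanish on the two curves of fixed points
\[
C_1=\{y=z=1+x=0\},\qquad C_2=\{y=z=1+x+s=0\}.
\]
On both curves $x\to-1$ as $s\to0$, so they have the same limit in $X$.

Let $E$ be the closure of $\{y=1+x=0\}$. If $mE$ were Cartier for some $m>0$,
then $\mathbb{G}_m$ would act with constant weight on the fibers of
$\oo_X(-mE)$ over the connected set $\overline{C}_1\cup\overline{C}_2$. This
is impossible, since the sheaf is generated by $y^m$ along $C_1$ and by $1$
along $C_2$.

\section{Further preliminaries and lemmas}\label{sec:lemmas}

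In this section, we gather the tools for the proofs.

\subsection{Finite generation}
The following theorem is a case of~\cite[Corollary 1.1.2]{BCHM10}; see
also~\cite[Theorem 1.1]{CL12}. These references work over $\mathbb{C}$, and
the statement over $\kk$ follows by the Lefschetz principle.

\begin{theorem}\label{thm:fg}
Let $Y$ be a smooth projective variety. Let $\Delta$ be a $\qq$-divisor on
$Y$ with simple normal crossing support and coefficients in $[0,1)$. Then the
ring $\bigoplus_{d\geq0}H^0(Y,\lfloor d(K_Y+\Delta)\rfloor)$ is finitely
generated.
\end{theorem}

\subsection{Divisorial valuations}
The first lemma is standard commutative algebra. The second describes all the
divisors that can occur on a cluster type variety.

\begin{lemma}\label{lem:affine}
Let $U=\Spec R$ be an affine model.
\begin{enumerate}
\item A subset $\mathcal{W}\subseteq\val(U)$ satisfies
$R=\bigcap_{v\in\mathcal{W}}\oo_v$ if and only if $\mathcal{W}=\val(U)$.
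\item Let $\Spec R'$ be an affine model with $R\subseteq R'$. If
$v\in\val(U)$ is nonnegative on $R'$, then its center on $\Spec R'$ has
codimension one, and $v\in\val(\Spec R')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By normality, $R=\bigcap_{v\in\val(U)}\oo_v$. For each prime divisor
$E\subset U$, the sheaf $\oo_U(E)$ is globally generated, so some rational
function has a pole along $E$ and nowhere else on $U$. This proves (1). For
(2), let $\mathfrak{p}\subset R'$ be the center of $v$. Then
$\oo_v=R_{\mathfrak{p}\cap R}\subseteq R'_{\mathfrak{p}}\subseteq\oo_v$, so
$R'_{\mathfrak{p}}=\oo_v$.
\end{proof}

\begin{lemma}[cf.~{\cite[Section 2.1]{Cor23}}]\label{lem:valuations}
A divisorial valuation $v$ with $v(\Omega)\leq0$ is of one of the following
kinds:
\begin{enumerate}
\item[(a)] $v\in\val(T)$, and $v(\Omega)=0$;
\item[(b)] $v$ is toric, and $v(\Omega)=-1$;
\item[(c)] $v$ is the divisor $\{g=0\}$ on the mutated torus of a mutation
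datum $(u,g^k)$, and $v(\Omega)=0$.
\end{enumerate}
In particular, every pole is toric. In case {\rm(c)}, with the notation of
Subsection~\ref{subsec:MSA}, the valuation $v$ is nonnegative on $\Lambda[y]$
with center $(g,y)$.
\end{lemma}

\begin{proof}
We start with an inequality. Suppose that $v$ has center $\xi$ on a smooth
model $W$. Let $t_1,\dots,t_c$ be a regular system of parameters at $\xi$,
and let $\omega$ generate the canonical sheaf at $\xi$. Then
\begin{equation}\label{eq:order}
v(\omega)\geq v(t_1)+\dots+v(t_c)-1.
\end{equation}
Indeed, choose units $t_{c+1},\dots,t_n\in\oo_{W,\xi}$ lifting a
transcendence basis of the residue field. Up to a unit, $\omega$ equals
$t_1\cdots t_c\,d\log t_1\wedge\dots\wedge d\log t_n$. If $\pi$ is a
uniformizer of $v$, then each $d\log t_i-v(t_i)\,d\log\pi$ is regular at $v$.
So the wedge product has at most a simple pole at $v$, which
gives~\eqref{eq:order}.

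Assume that $v$ vanishes on all monomials. Then $v$ has a center on $T$.
By~\eqref{eq:order} with $\omega=\Omega$, this center has codimension one,
and we are in case (a).

Otherwise, $v(x^m)=k\langle u,m\rangle$ with $u\in N$ primitive and $k\geq1$.
Define $\Lambda$ and $y$ from $u$ as in Subsection~\ref{subsec:MSA}. Then $v$
has a center on $W=\Spec\Lambda[y]$, of the form $(\mathfrak{q},y)$ for a
prime $\mathfrak{q}\subset\Lambda$. If $\mathfrak{q}=0$, then $v=v_u$, which
is case (b). If not, let $g_1,\dots,g_c$ be a regular system of parameters of
$\Lambda_{\mathfrak{q}}$. The form $y\Omega$ generates the canonical sheaf of
$W$, so~\eqref{eq:order} gives
\[
k\geq k+v(\Omega)=v(y\Omega)\geq k+v(g_1)+\dots+v(g_c)-1.
\]
Hence $v(\Omega)=0$, and $\mathfrak{q}$ has height one and is generated by an
irreducible element $g$ with $v(g)=1$. Now $v(y/g^k)=0$, so $v$ vanishes on
all monomials of the mutated torus $T'$ of $(u,g^k)$. The previous paragraph,
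applied to $T'$, shows that $v\in\val(T')$. As $v(g)>0$, we are in case (c).
\end{proof}

\section{Geometry of mutation semigroup algebras}\label{sec:geom}

In this section, we prove the results of the introduction. The following
statement contains both Theorem~\ref{introthm:main}
and~\cite[Theorem 6.1]{EFMS25}.

\begin{theorem}\label{thm:geom}
For a finitely generated commutative $\kk$-algebra $R$ with spectrum $U$,
consider these conditions:
\begin{enumerate}
\item $R$ is a mutation semigroup algebra;
\item $U$ is a cluster type variety;
\item $R\simeq H^0(X\setminus A,\oo_X)$ for a projective cluster type pair
$(X,B)$ and an ample divisor $0\leq A\leq B$.
\end{enumerate}
Then {\rm(1)} and {\rm(2)} are equivalent, and they follow from {\rm(3)}. If
$U$ is klt, all three are equivalent.
\end{theorem}

We first construct the compactification.

\begin{proof}[Proof of Theorem~\ref{introthm:rees}]
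Let $\Sigma=\pp^n\setminus T$ be the sum of the coordinate hyperplanes, and
let $\nu_0,\dots,\nu_n$ be their valuations. These are poles. Since
$R\subseteq\kk[M]$, we have
\begin{equation}\label{eq:filtration}
R_{\leq d}=\{g\in R\mid \nu_j(g)\geq-d\text{ for all }j\}
=R\cap H^0(\pp^n,d\Sigma).
\end{equation}

\medskip
\noindent\emph{Step 1. We find a function $f$ with $v(f)<0$ for every pole
$v$.}

As $U$ is klt, the effective divisor $B_U:=-K_U$ is $\qq$-Cartier. Hence
$U^\circ:=U\setminus B_U$ is affine. Let $f_1,\dots,f_s$ generate the algebra
$\oo(U^\circ)$. They are Laurent polynomials, because
$\val(T)\subseteq\val(U^\circ)$. Let $f\in\oo(U^\circ)$ be a general linear
combination of the $f_i$, so that no monomial cancels.

Let $v$ be a pole. It is toric by Lemma~\ref{lem:valuations}, so
$v(f)=\min_i v(f_i)$. If this number were nonnegative, $v$ would have a
center on $U^\circ$. Since $K_{U^\circ}=0$, we would get
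$a_v(U^\circ,0)=1+v(\Omega)=0$, contrary to the klt hypothesis. Thus
$v(f)<0$.

\medskip
\noindent\emph{Step 2. We use $f$ to define a divisor with coefficients less
than one.}

Choose a smooth projective model $Y$ with birational morphisms to $\pp^n$ and
to a projective closure of $U$. Then $\val(Y)$ contains $\val(U)$ and the
$\nu_j$. Write $q\colon Y\to\pp^n$ for the first morphism. After a log
resolution, the union of the supports of $K_Y$, $\ddiv_Y(f)$, and $q^*\Sigma$
has simple normal crossings. Fix a rational $\delta>0$ with $\delta|v(f)|<1$
for all $v\in\val(Y)$, and set
\[
\Gamma:=\delta\ddiv_Y(f)-K_Y.
\]
The coefficient of $\Gamma$ at $v$ is $\gamma_v=\delta v(f)-v(\Omega)$. If
$v$ is a pole, then $\gamma_v=1+\delta v(f)\in(0,1)$ by Step~1. If $v$ is not
a pole, then $\gamma_v\leq\delta v(f)<1$. If $v\in\val(U)$ is not a pole,
then $v\in\val(U^\circ)$ and $\gamma_v=\delta v(f)\geq0$. In summary,
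\begin{equation}\label{eq:gamma}
\gamma_v<1\ \text{ always},\qquad
\gamma_v>0\ \text{ for poles},\qquad
\gamma_v\geq0\ \text{ for } v\in\val(U).
\end{equation}
Write $\Gamma=\Gamma^+-\Gamma^-$, where $\Gamma^+$ and $\Gamma^-$ are
effective and have no common component. By~\eqref{eq:gamma}, neither the
$\nu_j$ nor the divisors of $U$ appear in $\Gamma^-$.

\medskip
\noindent\emph{Step 3. We show that $S$ is finitely generated.}

Let $L\geq0$ be obtained from $q^*\Sigma$ by deleting the components that
belong to $\val(U)$. Choose a positive integer $\ell$ with
$\ell\delta\in\zz$, so large that
\[
\Delta:=\Gamma^++\tfrac1\ell L
\]
has coefficients in $[0,1)$. Then $D:=L+\ell\Gamma^-$ is an integral divisor,
and
\[
\ell(K_Y+\Delta)=\ddiv_Y(f^{\ell\delta})+D\sim D.
\]
We claim that
\begin{equation}\label{eq:sections}
H^0(Y,dD)=R_{\leq d}\qquad\text{for all } d\geq0.
\end{equation}
The divisor $D$ has coefficient zero at each $v\in\val(U)$ and coefficient at
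most one at each $\nu_j$. So a section $g$ of $dD$ lies in $R$ and satisfies
$\nu_j(g)\geq-d$ for all $j$. That is, $g\in R_{\leq d}$. Conversely, let
$0\neq g\in R_{\leq d}$. Then $\ddiv_Y(g)+d\,q^*\Sigma\geq0$
by~\eqref{eq:filtration}, and $v(g)\geq0$ for all $v\in\val(U)$. Hence
$\ddiv_Y(g)+dL\geq0$. Since $D\geq L$, this proves~\eqref{eq:sections}.

Therefore, $S$ is the section ring of $D$. It is isomorphic to the $\ell$-th
Veronese subring of the log canonical ring of $(Y,\Delta)$, so it is finitely
generated by Theorem~\ref{thm:fg}.

\medskip
\noindent\emph{Step 4. We identify the boundary of $X=\Proj S$.}

As the section ring of a divisor on a smooth projective variety, $S$ is a
normal domain with $S_0=\kk$. So $X$ is a normal projective variety. Its open
subset $\{t\neq0\}$ is the spectrum of $\bigcup_dR_{\leq d}=R$, which is $U$.
Fix $e>0$ such that the $e$-th Veronese subring of $S$ is generated by $S_e$.
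Then $t^e$ cuts out a very ample divisor $H$ with support $X\setminus U$.

As $\nu_j$ is a valuation, \eqref{eq:filtration} shows that
\[
\mathfrak{p}_j:=\bigoplus_{d\geq0}\{g\in R_{\leq d}\mid\nu_j(g)>-d\}\,t^d
\]
is a homogeneous prime ideal of $S$, and that
$tS=\mathfrak{p}_0\cap\dots\cap\mathfrak{p}_n$. Let $E$ be a component of
$H$. Its ideal is a minimal prime of $tS$, hence equal to some
$\mathfrak{p}_j$. Every element of $\oo_{X,E}$ is a quotient $g'/g''$ with
$g',g''\in R_{\leq d}$ and $\nu_j(g'')=-d$ for some $d$. Thus
$\oo_{X,E}\subseteq\oo_{\nu_j}$, and so $\ord_E=\nu_j$.

Finally, choose $gt^e\in S_e\setminus\mathfrak{p}_j$. Then $1/g$ is a local
equation of $H$ at the generic point of $E$, and $\nu_j(1/g)=e$. Hence
$H=eA$, and $A$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Suppose that (2) holds and that $U$ is klt. Take $X$ and $A$ from
Theorem~\ref{introthm:rees}. The divisors of $X$ are those of $U$ and the
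components of $A$, and the latter are poles. So $X$ is of cluster type and
$0\leq A\leq B$. This gives (3).

Suppose that (3) holds. Since $A$ is ample, $X\setminus A$ is affine, hence
isomorphic to $U$. No divisor of $T$ is a component of $B$, so
$\val(T)\subseteq\val(X\setminus A)$. This gives (2).

Next, we show that (1) implies (2). By (M1), the ring $R$ is normal. Let
$U_i=\Spec R_i$. For a height one prime $\mathfrak{p}\subset R_i$, condition
(M4) says that $R_{\mathfrak{p}\cap R}\subseteq(R_i)_{\mathfrak{p}}$ is an
inclusion of discrete valuation rings of $F$, hence an equality. Thus
$\val(U_i)\subseteq\val(U)$, and in particular $\val(T)\subseteq\val(U)$. By
(M1) and Lemma~\ref{lem:affine}(1), we get $\val(U)=\bigcup_i\val(U_i)$. By
(M2), each $U_i$ is a toric variety whose torus has volume form $\Omega$. So
$\Omega$ has no zeros on any $U_i$, and therefore none on $U$.

It remains to show that (2) implies (1). The set $\val(U)\setminus\val(T)$ is
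finite, since $U$ and $T$ share a dense open subset. Let $\mathcal{P}$ be the
set of poles in it, and let $v_1,\dots,v_r$ be its other elements. By
Lemma~\ref{lem:valuations}, each $v_i$ is the divisor $\{g_i=0\}$ on the
mutated torus $T_i$ of a mutation datum $(u_i,h_i=g_i^{k_i})$. The other
divisors of $T_i$ are divisors of $T$. Set $\iota_i=\mu_{u_i,h_i}$, as well
as $T_0=T$ and $\iota_0=\mathrm{id}$. Then
\begin{equation}\label{eq:cover}
\val(U)=\mathcal{P}\cup\val(T_0)\cup\dots\cup\val(T_r).
\end{equation}
For $0\leq i\leq r$, define
\[
R_i:=\oo(T_i)\cap\bigcap_{v\in\mathcal{P}}\oo_v.
\]
Condition (M1) follows from~\eqref{eq:cover} and Lemma~\ref{lem:affine}(1).

The torus $T_i$ has volume form $\Omega$, so Lemma~\ref{lem:valuations}
applies to it. Hence, for each $v\in\mathcal{P}$, we have
$v\circ\iota_i=v_w$ for a primitive vector $w\in N$. Let $\sigma_i$ be the
cone spanned by these vectors. Then $R_i=\iota_i(\kk[\sigma_i^\vee\cap M])$.
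As $R_i\supseteq R$ has fraction field $F$, the cone $\sigma_i^\vee$ has
dimension $n$, so $\sigma_i$ is strongly convex.

Every ray of $\sigma_i$ is spanned by one of the vectors $w$, so every
invariant divisor of $\Spec R_i$ belongs to $\mathcal{P}$. Conversely, each
$v\in\mathcal{P}$ is a divisor of $\Spec R_i$ by Lemma~\ref{lem:affine}(2),
and it is invariant because it is a pole. So the set of invariant divisors is
$\mathcal{P}$ for every $i$, which is (M3). Moreover,
$\val(\Spec R_i)=\mathcal{P}\cup\val(T_i)\subseteq\val(U)$, which gives (M4).

For (M2), we must check that $u_i\notin\sigma_i$ for $i\geq1$. Define
$\Lambda$ and $y$ from $u_i$ as in Subsection~\ref{subsec:MSA}. If
$u_i\in\sigma_i$, then $R_i\subseteq\Lambda[y/h_i]$, and so
\[
R\subseteq\Lambda[y/h_i]\cap\Lambda[y^{\pm1}]\subseteq\Lambda[y].
\]
But $v_i\in\val(U)$ is nonnegative on $\Lambda[y]$, and its center $(g_i,y)$
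has height two. This contradicts Lemma~\ref{lem:affine}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:main}]
This is the equivalence of (1) and (3) in Theorem~\ref{thm:geom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:Fano}]
By the proof of Theorem~\ref{thm:geom}, $U$ is of cluster type with volume
form $\Omega$. We keep the notation from the proof of
Theorem~\ref{introthm:rees}, and set $\Gamma_X:=\delta\ddiv_X(f)-K_X$. Every
divisor of $X$ lies in $\val(U)$ or is one of the $\nu_j$.
So~\eqref{eq:gamma} gives $\Gamma_X\geq\eta A$ for some rational $\eta>0$.
By~\eqref{eq:discrepancy}, $(X,\Gamma_X)$ and $(Y,\Gamma)$ have the same log
discrepancies. These are positive, since $Y$ is smooth and $\Gamma$ has
simple normal crossing support and coefficients less than
one~\cite[Corollary 2.31]{KM98}. Thus $(X,\Gamma_X)$ is klt.

Let $\Theta:=\Gamma_X-\eta A$. Then $(X,\Theta)$ is klt, and
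$-(K_X+\Theta)\sim_\qq\eta A$ is ample. This proves (1). If $\Omega$ has no
poles on $U$, then $-K_X=A$ is ample. In particular, $K_X$ is $\qq$-Cartier,
so $X$ is klt because $(X,\Gamma_X)$ is. This proves (2).

For (3), the klt pair $(X,\Theta)$ admits a small projective birational
morphism $X'\to X$ with $X'$ being
$\qq$-factorial~\cite[Corollary 1.4.3]{BCHM10}. Over the $\qq$-factorial
variety $U$, the exceptional locus has pure codimension
one~\cite[Corollary 2.63]{KM98}, so it is empty. Hence $X'$ is a
compactification of $U$. Let $\Theta'$ be the strict transform of $\Theta$.
Then $(X',\Theta')$ is klt, and $-(K_{X'}+\Theta')$ is nef and big. By
Kodaira's lemma~\cite[Proposition 2.61]{KM98}, there is a divisor $G\geq0$
such that $-(K_{X'}+\Theta'+G/m)$ is ample for all $m\gg0$. The pair
$(X',\Theta'+G/m)$ is klt for $m\gg0$, so $X'$ is log Fano.
\end{proof}

\end{document}
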